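\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\setT}{\mathcal{T}}
\newcommand{\lex}{l^{\mathsf{ex}}}
\newcommand{\lml}{l^{\mathsf{ml}}}
\newcommand{\Lex}{L^{\mathsf{ex}}}
\newcommand{\Lml}{L^{\mathsf{ml}}}
\newcommand{\pI}{\boldsymbol{p}_{\mathrm{I}}}
\newcommand{\pII}{\boldsymbol{p}_{\mathrm{II}}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{On Lossless Max-Log Demapping\\ in BICM Systems: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ivanov \emph{et al.} that determines when the max-log approximation preserves mutual information for $M$-ary pulse-amplitude modulation (PAM) in Gaussian noise. The proof covers every one-dimensional constellation, every bit pattern, and every fixed signal-to-noise ratio. We show that, if no information is lost, each turning point of the max-log L-value is a center of symmetry of the labeled constellation. There is therefore no turning point or exactly one, and these two alternatives give the two lossless patterns. The main tool is that the exact L-value determines the labeled constellation, which we prove by a single comparison of dominant terms. As a consequence, we recover that symmetric Gray-labeled $4$-PAM is the only nonbinary PAM format in which no bit position loses information.
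\end{abstract}

\begin{IEEEkeywords}
Bit-interleaved coded modulation, identifiability, L-value, max-log approximation, mutual information.
\end{IEEEkeywords}

\section{Introduction}

In bit-interleaved coded modulation (BICM) \cite{Zehavi,Caire}, a demapper converts each channel observation into one real number per bit, called an L-value, for use by a binary decoder. Over the additive white Gaussian noise (AWGN) channel, the exact L-value is the logarithm of a ratio of two sums of Gaussian functions. The max-log approximation \cite{Viterbi} keeps only the largest term of each sum. The result is piecewise linear in the observation \cite{Alvarado} and is cheaper to compute.

Ivanov, H\"ager, Br\"annstr\"om, Graell i Amat, Alvarado, and Agrell \cite[Th.~1]{Ivanov} determined when this approximation preserves the mutual information (MI) between a bit and its L-value. For pulse-amplitude modulation (PAM), only two bit patterns qualify, up to inversion, and one of them requires a symmetric constellation. Their proof distinguishes one, two, and more than two zero-crossings of the max-log L-value. It matches the linear pieces at neighboring crossings and deduces, by analytic continuation, that the exact L-value is symmetric. The most involved step \cite[Lemma~1 and App.~A]{Ivanov} transfers this symmetry to the constellation. It expands two double sums, treats the outermost points, locates the first asymmetric points, and excludes several cases for the dominant terms that survive cancellation. We are not aware of another proof in the literature.

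In this paper, we simplify both stages. First, we subtract the Gaussian sums to be compared \emph{before} looking for dominant terms. All cancellation then takes place inside single sums, and one comparison replaces the case analysis. It also proves more, namely that the exact L-value determines the labeled constellation. Second, we work at a turning point of the max-log L-value instead of a pair of zero-crossings. The two linear pieces that meet there already take the same values, and the turning point is itself the center of symmetry.

Several ingredients come from earlier work. The sufficiency criterion in Lemma~\ref{lem:suff} is classical \cite{Kullback} and appears as \cite[Lemma~2]{Ivanov}. The analytic continuation of a local identity is taken from \cite{Ivanov}, as is the use of both coefficients of a dominant exponent. Isolating a dominant term is also the standard way to identify a single finite mixture \cite{Teicher}, whereas here a ratio of two mixtures has to be identified. None of these results is assumed below. Beyond elementary facts, we use only Jensen's inequality and the identity theorem for real analytic functions. The separate results of \cite{Ivanov} on generalized MI and L-value processing are not considered.

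\subsection{Notation}

Sets are written in calligraphic type and row vectors in boldface. A run of $n$ zeros or ones is written $\mathbf{0}_n$ or $\mathbf{1}_n$. The symmetric difference of $\setS$ and $\setT$ is $\setS\triangle\setT$, and $c-\setS=\{c-x:x\in\setS\}$. We use $\E\{\cdot\}$ for expectation and $I(\cdot\,;\cdot)$ for MI.

\section{System Model}

\subsection{Modulator}

We adopt the model of \cite{Ivanov}. The constellation $\setS$ consists of $M=2^m$ real points $a_1<\dots<a_M$. It is symmetric if $\setS=2y_0-\setS$ for some $y_0$, in which case $y_0=(a_1+a_M)/2$. A labeling assigns distinct $m$-bit words to the points. The transmitted symbol $X$ is uniform on $\setS$, and its label is $[B_1,\dots,B_m]$. We assume $M\ge4$, since the two demappers below coincide for $M=2$.

Until Section~\ref{sec:bicm}, we fix one bit position and call its bit $B$. Its \emph{pattern} $[p_1,\dots,p_M]$ lists the values of this bit at $a_1,\dots,a_M$. The pattern splits $\setS$ into the subconstellations $\setS_u=\{a_k:p_k=u\}$, $u\in\{0,1\}$, each of size $M/2$. Two patterns are \emph{equivalent} if they agree up to inverting all bits and reversing their order. For each of
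\begin{equation}
\pI=[\mathbf{0}_{M/2},\mathbf{1}_{M/2}],\quad
\pII=[\mathbf{0}_{M/4},\mathbf{1}_{M/2},\mathbf{0}_{M/4}],
\end{equation}
the only other equivalent pattern is its inverse.

For $M=4$, the patterns $\pI$ and $\pII$ form the binary reflected Gray code (BRGC). Taking them in either order, each possibly inverted, gives the eight labelings equivalent to the BRGC.

\subsection{AWGN Channel}

Given $X=x$, the observation $Y$ has density $\sqrt{\rho/\pi}\,\varphi_x(y)$, where
\begin{equation}
\varphi_x(y)=e^{-\rho(y-x)^2}
\end{equation}
and $\rho>0$ is arbitrary but fixed. For a unit-energy constellation, $\rho$ is the signal-to-noise ratio, although no normalization is needed here. If $x<x'$, then
\begin{equation}\label{eq:tail}
\frac{\varphi_x(y)}{\varphi_{x'}(y)}
=e^{-\rho(x'-x)(2y-x-x')}\to0
\quad\text{as } y\to\infty.
\end{equation}
Hence, a nonempty finite sum of terms $\pm\varphi_x$ with distinct $x$ is asymptotic to its \emph{dominant term}, the one with the largest $x$. In particular, such a sum is not identically zero.

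\subsection{Demappers and L-values}

With $F_u=\sum_{x\in\setS_u}\varphi_x$, the exact and max-log L-values are
\begin{align}
\lex(y)&=\log\frac{F_1(y)}{F_0(y)},\label{eq:ex}\\
\lml(y)&=\rho\min_{x\in\setS_0}(y-x)^2-\rho\min_{x\in\setS_1}(y-x)^2.\label{eq:ml}
\end{align}
We write $\Lex=\lex(Y)$ and $\Lml=\lml(Y)$. Definition \eqref{eq:ex} applies to any pair of disjoint, nonempty, finite subsets of $\R$, and the pair can be recovered from it.

\begin{lemma}\label{lem:id}
Let $(\setS_0,\setS_1)$ and $(\setT_0,\setT_1)$ each be a pair of disjoint, nonempty, finite subsets of $\R$. If the two pairs give the same exact L-value for all $y\in\R$, then $\setS_0=\setT_0$ and $\setS_1=\setT_1$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:id}.
\end{proof}

\begin{remark}\label{rem:sym}
The mirrored sets $\setT_u=2y_0-\setS_u$ give the exact L-value $\lex(2y_0-y)$. By Lemma~\ref{lem:id}, $\lex$ is therefore symmetric about $y_0$ if and only if both $\setS_0$ and $\setS_1$ are. This special case is \cite[Lemma~1]{Ivanov}.
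\end{remark}

\section{Bit-Level Analysis}

\subsection{Mutual Information}

A bit position is called \emph{lossless} if $I(B;\Lml)=I(B;\Lex)$. This property can be expressed in terms of the functions \eqref{eq:ex} and \eqref{eq:ml} alone.

\begin{lemma}\label{lem:suff}
We have $I(B;\Lml)\le I(B;\Lex)$, with equality if and only if some measurable $f$ satisfies $\lex(y)=f(\lml(y))$ for almost every $y\in\R$.
\end{lemma}
\begin{proof}
Let $P=\Pr(B=1\mid Y)=1/(1+e^{-\Lex})$, and let $h$ be the binary entropy function. If $T$ is a measurable function of $Y$, then $\Pr(B=1\mid T)=\E\{P\mid T\}$, so that
\begin{equation}
I(B;Y)-I(B;T)=\E\{h(\E\{P\mid T\})\}-\E\{h(P)\}.
\end{equation}
Since $h$ is strictly concave, Jensen's inequality shows that this difference is nonnegative and vanishes exactly when $P=\E\{P\mid T\}$ almost surely. Equivalently, $\Lex$ is almost surely a function of $T$. The choice $T=\Lex$ gives $I(B;\Lex)=I(B;Y)$. The choice $T=\Lml$ then gives the lemma, because $Y$ has an everywhere positive density.
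\end{proof}

\subsection{Lossless Max-Log Approximation}

We can now state the classification.

\begin{theorem}[Ivanov \emph{et al.} {\cite[Th.~1]{Ivanov}}]\label{thm:main}
For any $M$-PAM constellation and any $\rho>0$, a bit position is lossless if and only if
\begin{enumerate}
\item its pattern is equivalent to $\pI$, or
\item its pattern is equivalent to $\pII$ and the constellation is symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

The constellation $\{-3,-1,1,3\}$ illustrates the proof. For $\pI$, the function $\lml$ is strictly increasing and thus retains $y$. For $\pII$, it turns at the center $y=0$ and discards only the sign of $y$, which says nothing about $B$. For $[0,1,0,1]$, it turns at $y=\pm1$. These points are not centers of symmetry, and information is lost.

\section{BICM Analysis}\label{sec:bicm}

The BICM MI is $\sum_{j=1}^m I(B_j;L_j)$, where $L_j$ is the L-value of the $j$th bit. By Lemma~\ref{lem:suff}, the max-log approximation cannot increase any term. It thus preserves the sum exactly when every bit position is lossless.

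\begin{corollary}[{\cite[Cor.~1]{Ivanov}}]
For $M\ge4$ and any $\rho>0$, the max-log approximation preserves the BICM MI if and only if $M=4$, the constellation is symmetric, and the labeling is equivalent to the BRGC.
\end{corollary}
\begin{proof}
Let all positions be lossless. Since $a_1$ and $a_2$ have different labels, some pattern has $p_1\ne p_2$. By Theorem~\ref{thm:main}, this requires a pattern equivalent to $\pII$, a symmetric constellation, and $M/4=1$. The other pattern must distinguish $a_2$ from $a_3$, so it is equivalent to $\pI$. The converse is immediate from Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusions}

We derived the classification of lossless max-log demappers for PAM from two facts. The exact L-value determines the labeled constellation, and a lossless max-log L-value can turn only at a center of symmetry of the exact L-value. A finite constellation has at most one center, which explains why only two patterns occur.

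\appendices

\section{Proof of Lemma~\ref{lem:id}}\label{app:id}

Let $G_u=\sum_{x\in\setT_u}\varphi_x$. The hypothesis $F_1/F_0=G_1/G_0$ can be written as
\begin{equation}\label{eq:diff}
F_0\,(F_1-G_1)=F_1\,(F_0-G_0).
\end{equation}
Here, $F_u-G_u$ is a sum of terms $\pm\varphi_x$ over $x\in\setS_u\triangle\setT_u$, so it vanishes identically if and only if $\setS_u=\setT_u$. By \eqref{eq:diff}, this happens for both values of $u$ or for neither.

Suppose that it happens for neither, and let $d_u=\max(\setS_u\triangle\setT_u)$. After exchanging the two pairs if necessary, we may assume that $d_1\notin\setS_1$. Now let $s_u=\max\setS_u$. Taking absolute values in \eqref{eq:diff} and replacing each factor by its dominant term gives, as $y\to\infty$,
\begin{multline}
\frac{1}{\rho}\log
\frac{\varphi_{s_0}(y)\varphi_{d_1}(y)}{\varphi_{s_1}(y)\varphi_{d_0}(y)}
=2(s_0+d_1-s_1-d_0)\,y\\
-(s_0^2+d_1^2-s_1^2-d_0^2)\to0.
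\end{multline}
Both expressions in parentheses must therefore be zero. Two numbers are determined up to order by their sum and the sum of their squares, so $s_1\in\{s_0,d_1\}$. But $s_1$ belongs to $\setS_1$, while neither $s_0$ nor $d_1$ does. This contradiction proves the lemma.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use three direct consequences of the definitions (cf.\ \cite{Alvarado} and \cite[App.~B]{Ivanov}).

\begin{enumerate}
\item[(F1)] By \eqref{eq:ml}, $\lml$ is continuous and piecewise linear with finitely many pieces. Except at finitely many $y$, each $\setS_u$ has a unique point $x_u$ nearest to $y$, and the slope at $y$ is $2\rho(x_1-x_0)\ne0$.
\item[(F2)] By \eqref{eq:ml}, $\lml$ is negative on $\setS_0$ and positive on $\setS_1$.
\item[(F3)] The function $\lex$ is real analytic on $\R$, because $F_0$ and $F_1$ are positive and real analytic. It is not constant, because $\max\setS_0\ne\max\setS_1$ and \eqref{eq:tail} give $|\lex(y)|\to\infty$ as $y\to\infty$.
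\end{enumerate}

A \emph{turning point} is a point at which the left and right slopes of $\lml$ have opposite signs. By (F1), $\lml$ is strictly monotone on any interval with no turning point in its interior. By (F2), the bit value changes at most once along the constellation points in such an interval.

\subsection{Necessity}

Let the bit position be lossless. If there is no turning point, the bit value changes only once along $\setS$, and the pattern is equivalent to $\pI$.

Otherwise, let $y_0$ be any turning point. If the left slope there is $\alpha$, the right slope is $-\beta\alpha$ for some $\beta>0$. Hence,
\begin{equation}
\lml(y_0+t)=\lml(y_0-\beta t)
\end{equation}
for all $t$ in some interval $(0,\varepsilon)$. Lemma~\ref{lem:suff} gives
\begin{equation}\label{eq:fold}
\lex(y_0+t)=\lex(y_0-\beta t)
\end{equation}
for almost every such $t$. Both sides are real analytic in $t$, so \eqref{eq:fold} holds for all $t\in\R$ by the identity theorem. Iterating it in either direction yields
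\begin{equation}
\lex(y_0+t)=\lex(y_0+(-\beta)^n t),\qquad n\in\mathbb{Z}.
\end{equation}
If $\beta\ne1$, we can let $(-\beta)^n\to0$ and find that $\lex$ is constant, contrary to (F3). Thus $\beta=1$, and $\lex$ is symmetric about $y_0$. By Remark~\ref{rem:sym}, so are $\setS_0$ and $\setS_1$.

In particular, $\setS$ is symmetric and $y_0=(a_1+a_M)/2$, so there is no other turning point. To the right of $y_0$ lie $M/4$ points of each subconstellation, and the bit value changes only once along them. The right half of the pattern is therefore $[\mathbf{1}_{M/4},\mathbf{0}_{M/4}]$ or its inverse. The left half is its mirror image, so the pattern is equivalent to $\pII$.

\subsection{Sufficiency}

Inverting a pattern only changes the sign of both L-values, so it is enough to consider $\pI$ and $\pII$.

For $\pI$, we always have $x_1>x_0$ in (F1). Thus $\lml$ is strictly increasing, and $\lml(y)$ determines $y$ and hence $\lex(y)$.

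For $\pII$ on a constellation symmetric about $y_0$, both subconstellations are symmetric about $y_0$. By \eqref{eq:ex} and \eqref{eq:ml}, both L-values depend only on $|y-y_0|$. For $y>y_0$, the nearest points $x_0$ and $x_1$ lie to the right of $y_0$, since any point on the left is farther from $y$ than its mirror image. The pattern then gives $x_1<x_0$, so $\lml$ is strictly decreasing on $[y_0,\infty)$. Thus $\lml(y)$ determines $|y-y_0|$ and hence $\lex(y)$.

In both cases, $\lex$ is a continuous function of $\lml$, and the bit position is lossless by Lemma~\ref{lem:suff}.

\end{document}
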